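\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\title[The energy density of Brody curves]{The energy density of Brody curves\\ in the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a meromorphic function on the plane with spherical derivative at most one has energy density at most $2/3$. The previous bound was $1-10^{-100}$, and the expected sharp value is $0.6150\ldots$. As a consequence, the mean dimension of the space of these functions lies between $2.46$ and $2.67$. We also obtain a gap theorem for elliptic functions and a bound on the density of uniqueness sets.
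\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\CP^1$ be a meromorphic function. Its spherical derivative is given by
$$
|df|^2=\frac1\pi\,\frac{|f'|^2}{(1+|f|^2)^2}\,,
$$
where the constant is chosen so that the sphere has area one. One calls $f$ a \emph{Brody curve} if $|df|\le1$ everywhere. Writing $D(a,R)$ for the disc with center $a$ and radius $R$, we define the \emph{energy density} of a Brody curve by
\begin{equation}\label{eq:def-rho}
\rho(f)=\lim_{R\to\infty}\ \sup_{a\in\C}\ \frac1{\pi R^2}\int_{D(a,R)}|df|^2\,dx\,dy\,.
\end{equation}
The limit exists, see \cite[Section 2.2]{T18}. The packing problem of Tsukamoto \cite{T09a} asks for the value, or for estimates, of
$$
\rho(\CP^1)=\sup\big\{\rho(f):\ f\text{ is a Brody curve}\big\}\,.
$$

Brody curves arise as rescaling limits in the theory of normal families and of Kobayashi hyperbolicity \cite{Br}. They form a compact, infinite-dimensional space $\cM$, on which $\C$ acts by translations. Gromov \cite{Gr} introduced the mean dimension $\dim(\cM:\C)$, which counts the real parameters of $\cM$ per unit area of the plane, and he raised the problem of estimating it. As we recall below, this problem is equivalent to the packing problem.

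The bound $\rho(\CP^1)\le1$ is trivial. One expects a substantial loss because of ramification. An elliptic function of degree $d$ has energy $d$ and $2d$ critical points, counted with multiplicity, in each period cell, and $|df|$ vanishes at all of them. The difficulty is to measure how much energy is lost near these points when nothing is known about their positions.

The candidate for the optimizer is the elliptic function of degree two whose critical values are the vertices of a regular tetrahedron. Its critical points form a triangular lattice, and after scaling so that $\sup|df|=1$ its energy density is
$$
\rho_*=\frac{2\pi}{\sqrt3}\Big(\int_1^\infty\frac{dx}{\sqrt{x^3-1}}\Big)^{-2}=0.61501\ldots\,.
$$
Tsukamoto \cite[Section 1.2]{T09b} computed this number and suggested that it may be the value of $\rho(\CP^1)$. The same function is extremal in the theorem of Bonk and Eremenko \cite{BE} on the spherical Bloch constant.

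The state of the problem is as follows.

\begin{itemize}
\item[(a)] One has $\rho_*\le\rho(\CP^1)\le1-10^{-100}$, see \cite{T09a,T09b}. We know of no better upper bound in the literature.

\item[(b)] Other natural definitions of the density, such as the one in \cite{T09a} with discs centered at the origin, lead to the same supremum \cite{T12}.

\item[(c)] Matsuo and Tsukamoto \cite[Corollary 1.2]{MT} proved that
$$
\dim(\cM:\C)=4\,\rho(\CP^1)\,.
$$
The corresponding formula for curves in $\CP^N$ is due to Tsukamoto \cite{T18}.
\end{itemize}

Thus the explicit upper bound on the mean dimension has remained, for practical purposes, Gromov's original bound $4$. Our main result comes within nine percent of the expected value.

\begin{theorem}\label{thm:density}
Every Brody curve $f:\C\to\CP^1$ satisfies $\rho(f)\le2/3$. Consequently,
$$
0.615<\rho(\CP^1)\le\frac23
\qquad\text{and}\qquad
2.46<\dim(\cM:\C)\le\frac83\,.
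$$
\end{theorem}

The second sentence follows from the first together with (a) and (c). We do not determine $\rho(\CP^1)$ exactly, and the question whether it equals $\rho_*$ remains open.

The number $2/3$ comes from the function $z^2$. The spherical derivative of this function is largest on a circle, and the mean of $|df|^2$ over the enclosed disc is $2/3$ of the maximum. We show that no Brody curve does better than this circular cell, so that the approximation of Wigner and Seitz \cite{WS} becomes a rigorous bound here. Since discs do not tile the plane, we do not expect the bound to be attained.

The proof uses the radius of the largest unramified disc around $f(z)$. This function, its smooth upper barriers and the comparison with $z^2$ go back to Ahlfors' work on Bloch's constant \cite{Ah}. The spherical version is due to Pommerenke \cite{Po} and Minda \cite{Mi}. In those papers the comparison gives a pointwise bound through the maximum principle. We use the radius instead to construct a vector field whose divergence controls the energy.

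The construction has a free parameter. For periodic functions we can optimize over it, which gives a bound that improves when critical points merge.

\begin{theorem}\label{thm:elliptic}
Let $f:\C/\Lambda\to\CP^1$ be an elliptic function of degree $d\ge2$ with $n$ distinct critical points. Then
$$
\|df\|_\infty^2\,\Area(\C/\Lambda)\ \ge\ d+\frac{d^2}{n}\ \ge\ \frac32\,d\,.
$$
\end{theorem}

The trivial lower bound for the left side is $d$, and the gap theorem of \cite{T09a} together with (a) gives $d/(1-10^{-100})$.

Our last result concerns the recovery of a Brody curve from its values on a discrete set.

\begin{theorem}\label{thm:uniqueness}
Let $E\subset\C$ satisfy
$$
\liminf_{R\to\infty}\frac{\#(E\cap D(0,R))}{\pi R^2}>\frac43\,.
$$
If two Brody curves agree on $E$, then they are equal. The statement is false if $4/3$ is replaced by a number smaller than $2\rho_*=1.230\ldots$.
\end{theorem}

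The passage from growth bounds to uniqueness sets is due to Eremenko \cite{Er} and Tsukamoto \cite{T08}. Only the constant is new.

\section{Energy density}

This section contains the proof of Theorem \ref{thm:density}. It is convenient to give the sphere its metric of curvature one, with distance $\dist$, and to put
$$
\lambda=\frac{2|f'|}{1+|f|^2}\,.
$$
Replacing $f(z)$ by $f(z/\sqrt{4\pi})$ turns the Brody condition into $\lambda\le1$, and it turns \eqref{eq:def-rho} into the same expression with $\lambda^2$ in place of $|df|^2$. We use this normalization in Sections 2 and 3.

Let $f$ be nonconstant, let $Z$ be the set of its critical points (including multiple poles), and let $j_a\ge2$ be the local degree of $f$ at $a\in Z$. The function
$$
v=-\log\lambda\ge0
$$
is smooth outside $Z$ and satisfies Liouville's equation
\begin{equation}\label{eq:liouville}
\Delta v=\lambda^2-2\pi\sum_{a\in Z}(j_a-1)\,\delta_a\,.
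\end{equation}
Our main tool is a local inequality, which holds up to a divergence.

\begin{theorem}\label{thm:local}
Let $f$ be a nonconstant meromorphic function with $\lambda\le1$, and let $k>1$ be a real number. There are a locally integrable function $u$ and a locally integrable vector field $V$ on $\C$ such that, as distributions,
\begin{equation}\label{eq:local}
k\lambda^2+\Div V+\Delta u\ \le\ 1+\pi(k-1)^2\sum_{a\in Z}\delta_a\,.
\end{equation}
Every period of $f$ is a period of $u$ and $V$. If $k=2$, then
\begin{equation}\label{eq:bounds}
|V|\le2\qquad\text{and}\qquad|u|\le2(1+v)\qquad\text{almost everywhere.}
\end{equation}
\end{theorem}

We first explain how this implies the main result. Some care is needed in averaging \eqref{eq:local}, because $v$ can be of order $R^2$ on a disc of radius $R$. The point is that this does not happen on discs which carry nearly maximal energy.

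\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\theta=\rho(f)$. We may assume that $\theta>0$.

\medskip
\noindent{\bf Step 1.} Since $j_a\ge2$, equation \eqref{eq:liouville} gives $\pi\sum_a\delta_a\le\frac12(\lambda^2-\Delta v)$. Inserting this in \eqref{eq:local} with $k=2$, we obtain
$$
\frac32\lambda^2-1\le-\Div V-\Delta\Big(u+\frac v2\Big).
$$
By \eqref{eq:bounds}, every nonnegative $\zeta\in C_c^\infty(\C)$ therefore satisfies
\begin{equation}\label{eq:tested}
\int\zeta\Big(\frac32\lambda^2-1\Big)\le\int\Big(2|\nabla\zeta|+3(1+v)|\Delta\zeta|\Big).
\end{equation}

\medskip
\noindent{\bf Step 2.} Choose $R_i\to\infty$ and $b_i\in\C$ such that the mean of $\lambda^2$ over $D(b_i,R_i)$ tends to $\theta$. Along a subsequence, the functions
$$
\mu_i(w)=\lambda^2(b_i+R_iw)
$$
converge weak-$*$ in $L^\infty(\C)$ to a function $\mu$. By the definition of $\theta$, the mean of $\mu$ over any disc is at most $\theta$. Hence $\mu\le\theta$ almost everywhere. The mean of $\mu$ over $D(0,1)$ equals $\theta$, and so
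\begin{equation}\label{eq:equidistribution}
\mu=\theta\qquad\text{almost everywhere in }D(0,1)\,.
\end{equation}

We claim that
\begin{equation}\label{eq:v-small}
\int_{D(b_i,R_i/2)}v=o(R_i^4)\,.
\end{equation}
Fix $0<\varepsilon<1/4$ and cover $D(0,1/2)$ by at most $C\varepsilon^{-2}$ discs $D(w_l,\varepsilon)$ with $|w_l|\le1/2$. Here and below, $C$ denotes an absolute constant. By \eqref{eq:equidistribution}, for large $i$ each of the discs $D(b_i+R_iw_l,\varepsilon R_i)$ contains a point $p$ with $\lambda^2(p)>\theta/2$, and thus $v(p)\le\log(2/\theta)$.

By \eqref{eq:liouville}, the function $v(z)-|z-p|^2/4$ is superharmonic. Since $v\ge0$, it follows that
$$
\int_{D(b_i+R_iw_l,\varepsilon R_i)}v\le\int_{D(p,2\varepsilon R_i)}v
\le4\pi\varepsilon^2R_i^2\Big(\log\frac2\theta+\frac{\varepsilon^2R_i^2}2\Big).
$$
Summing over $l$, we find that the upper limit of $R_i^{-4}\int_{D(b_i,R_i/2)}v$ is at most $C\varepsilon^2$. As $\varepsilon$ is arbitrary, this proves \eqref{eq:v-small}.

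\medskip
\noindent{\bf Step 3.} Let $\zeta_0\in C_c^\infty(D(0,1/2))$ be nonnegative with integral one, and apply \eqref{eq:tested} to $\zeta(z)=\zeta_0((z-b_i)/R_i)$. By \eqref{eq:equidistribution}, the left side equals $(\frac32\theta-1+o(1))R_i^2$. By \eqref{eq:v-small}, the right side is $o(R_i^2)$. Hence $\theta\le2/3$.
\end{proof}

We now prepare the proof of Theorem \ref{thm:local}. Let $B(w,r)$ denote the open spherical disc with center $w$ and radius $r$. For $z\notin Z$, let $s(z)$ be the largest number $r\le\pi/2$ such that the branch of $f^{-1}$ sending $f(z)$ to $z$ extends to a holomorphic function $B(f(z),r)\to\C$. Put
$$
\sigma=\log\tan\frac s2\le0\,,\qquad\text{so that}\qquad\sin s=\frac1{\cosh\sigma}\,.
$$
The following facts are in the spirit of \cite{Ah}. They do not require any assumption on the asymptotic values of $f$.

\begin{lemma}\label{lem:radius}
The function $\sigma$ has the following properties.
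\begin{itemize}
\item[(i)] It is locally Lipschitz on $\C\setminus Z$. On the open set where $\sigma<0$ it is superharmonic, and $|\nabla\sigma|=\lambda\cosh\sigma$ almost everywhere there.
\item[(ii)] Near a point $a\in Z$, the function $\sigma-j_a\log|z-a|$ is the restriction of a harmonic function.
\item[(iii)] If $\lambda\le1$ on $\C$, then $\sigma\ge-2v-\log32$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $z\notin Z$ and let $h$ be the branch of $f^{-1}$ on $B=B(f(z),s(z))$. Then $h(B)$ is a neighborhood of $z$, and for $z'\in h(B)$ the branch belonging to $z'$ is again $h$. Therefore
\begin{equation}\label{eq:lower}
s(z')\ge s(z)-\dist(f(z'),f(z))\,.
\end{equation}
Suppose that $s(z)<\pi/2$. Then there is a point $w\in\partial B$ across which $h$ does not extend holomorphically, and we have
\begin{equation}\label{eq:upper}
s(z')\le\dist(f(z'),w)\quad\text{for }z'\in h(B),\quad\text{with equality at }z'=z\,.
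\end{equation}
Indeed, otherwise the branch belonging to $z'$ would be holomorphic in a disc which contains $w$ and has radius at most $\pi/2$. The intersection of this disc with $B$ is connected and contains $f(z')$, so this branch would extend $h$ across $w$.

By \eqref{eq:lower} and \eqref{eq:upper}, we have $|s(z')-s(z)|\le\dist(f(z'),f(z))$ for $z'$ near $z$. If $s(z)=\pi/2$, this follows from \eqref{eq:lower} alone. Hence $s$ and $\sigma$ are locally Lipschitz on $\C\setminus Z$.

Now let $s(z)<\pi/2$, and let $T$ be a rotation of the sphere with $T(w)=0$. Then \eqref{eq:upper} says that
$$
\sigma\le\log|T\circ f|\quad\text{near }z,\quad\text{with equality at }z\,.
$$
The right side is harmonic near $z$. Thus $\sigma(z)$ is at least the mean of $\sigma$ over small circles around $z$, which proves superharmonicity. If $\sigma$ is differentiable at $z$, then both sides have the same gradient there, and its length is $\lambda/\sin s$.

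(ii) After a rotation of the sphere we have $f(a)=0$, and $f=\xi^{j_a}$ in a local coordinate $\xi$ centered at $a$. For $z\ne a$ near $a$, the inverse branch is a $j_a$-th root in this coordinate. It is holomorphic in the disc around $f(z)$ which has $0$ on its boundary, and it does not extend across $0$. Hence $\sigma=\log|f|$ near $a$.

(iii) We may assume that $z=0\notin Z$ and $f(0)=0$. Put $\alpha=|f'(0)|=\lambda(0)/2$. Since $\lambda\le1$, we have $|f|\le\tan\frac12<1$ on the unit disc. Cauchy's estimates give
$$
|f(z)-f'(0)z|\le2|z|^2\qquad\text{for }|z|\le\tfrac12\,.
$$
On the circle $|z|=\alpha/4$ the right side equals $\alpha^2/8$, while $|f'(0)z|=\alpha^2/4$. By Rouch\'e's theorem, every $w$ with $|w|<\alpha^2/8$ is attained exactly once, counted with multiplicity, inside this circle. Hence $\tan(s(0)/2)\ge\alpha^2/8=\lambda(0)^2/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
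{\bf Step 1.} We introduce the comparison functions. Let $\tau_0<0$ be defined by $\tanh\tau_0=-1/k$. For $\tau\le\tau_0$, set
\begin{equation}\label{eq:functions}
\begin{split}
\Phi(\tau)&=\frac{k^2-1}2\,e^{2(\tau-\tau_0)/k}\,,\\
Q(\tau)&=\frac2{k^2}\,\Phi(\tau)\cosh^2\tau\,,\\
\ell(\tau)&=Q(\tau)\big(1-\log Q(\tau)\big)+\Phi(\tau)\,.
\end{split}
\end{equation}
These come from a suitable multiple of $z^k$, for which $\Phi(\sigma)=|z|^2/2$ and $Q(\sigma)=\lambda^{-2}$. Write
$$
\ell_0=\frac{k^2+1}2\,,\qquad I=\frac{(k-1)^2}2\,,\qquad\text{so that}\qquad\ell_0-I=k\,.
$$
We will check in Lemma \ref{lem:calculus} that $\ell\le\ell_0$ and that
$$
\int_{-\infty}^{\tau_0}\frac{\ell_0-\ell(\tau)}{\cosh^2\tau}\,d\tau=I\,.
$$
Define $X$ on $(-\infty,\tau_0]$ by
$$
X(\tau_0)=0\,,\qquad X'(\tau)=\int_\tau^{\tau_0}\frac{\ell_0-\ell(t)}{\cosh^2t}\,dt\,.
$$
Then $0\le X'\le I$, and $X'(\tau)\to I$ as $\tau\to-\infty$. Moreover,
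\begin{equation}\label{eq:second}
\Phi''\cosh^2\tau=2Q\,,\qquad X''\cosh^2\tau=\ell-\ell_0\,.
\end{equation}
We extend $\Phi$ and $X$ continuously by constants to $\tau>\tau_0$, and put
$$
\phi=\Phi(\sigma)\,,\qquad\chi=X(\sigma)\,,\qquad V=2v\nabla\phi\,,\qquad u=\chi+(I-\phi)v\,.
$$
These functions have all the periods of $f$. On $\C\setminus Z$ we have
\begin{equation}\label{eq:Y}
Y:=V+\nabla u=v\nabla\phi-\phi\nabla v+\nabla\chi+I\nabla v\,.
\end{equation}

\medskip
\noindent{\bf Step 2.} We prove that
\begin{equation}\label{eq:away}
\Div Y\le1-k\lambda^2\qquad\text{in }\C\setminus Z\,.
\end{equation}
Let $\Psi$ stand for $\Phi$ or $X$, and let $\zeta\in C_c^\infty(\C\setminus Z)$ be nonnegative. Let $\beta_\varepsilon$ be a smooth nonincreasing function which equals $1$ below $\tau_0-\varepsilon$ and $0$ above $\tau_0-\varepsilon/2$. The function $\eta=\zeta\,\Psi'(\sigma)\beta_\varepsilon(\sigma)$ is nonnegative and Lipschitz, and it has compact support in the set where $\sigma$ is superharmonic. Hence $\int\nabla\sigma\cdot\nabla\eta\ge0$. The term containing $\beta_\varepsilon'$ is nonpositive, so we may drop it. Letting $\varepsilon\to0$, we get
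$$
-\int\nabla\Psi(\sigma)\cdot\nabla\zeta\le\int_{\{\sigma<\tau_0\}}\zeta\,\Psi''(\sigma)|\nabla\sigma|^2\,.
$$
By Lemma \ref{lem:radius}(i) and \eqref{eq:second}, this means that in $\C\setminus Z$
$$
\Delta\phi\le2Q(\sigma)\lambda^2\,\mathbf 1_{\{\sigma<\tau_0\}}\,,\qquad
\Delta\chi\le\big(\ell(\sigma)-\ell_0\big)\lambda^2\,\mathbf 1_{\{\sigma<\tau_0\}}\,.
$$
Outside $Z$ the function $v$ is smooth and nonnegative, and $\Delta v=\lambda^2$. Therefore
$$
\Div Y=v\Delta\phi+\Delta\chi+(I-\phi)\lambda^2\le F\lambda^2\,,
$$
where
$$
F=\begin{cases}
Q(\sigma)\big(1+2v-\log Q(\sigma)\big)-k&\text{if }\sigma<\tau_0\,,\\[2pt]
I-\Phi(\tau_0)=1-k&\text{if }\sigma\ge\tau_0\,.
\end{cases}
$$
In both cases $F\le e^{2v}-k$. In the first case this is the inequality $1+x\le e^x$ with $x=2v-\log Q(\sigma)$, and in the second case it follows from $v\ge0$. Since $e^{2v}\lambda^2=1$, we obtain \eqref{eq:away}.

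\medskip
\noindent{\bf Step 3.} We compute the contribution of a critical point $a$. Write $r=|z-a|$ and $j=j_a$. By Lemma \ref{lem:radius}(ii), and since $\lambda$ vanishes to order $j-1$ at $a$,
$$
\sigma=j\log r+\text{smooth}\,,\qquad v=-(j-1)\log r+\text{smooth}\,.
$$
Hence $\phi=O(r^{2j/k})$ and $\nabla\phi=O(r^{2j/k-1})$. It follows that $V\in L^1_{\rm loc}(\C)$ and $u\in W^{1,1}_{\rm loc}(\C)$, and that the first two terms on the right side of \eqref{eq:Y} are $o(1/r)$. As $X'(\sigma)\to I$ when $z\to a$, we find
$$
Y=\big(Ij-I(j-1)\big)\frac{z-a}{r^2}+o\Big(\frac1r\Big)=I\,\frac{z-a}{r^2}+o\Big(\frac1r\Big),
$$
where complex numbers are identified with vectors.

Now let $\zeta\in C_c^\infty(\C)$ be nonnegative. We multiply $\zeta$ by radial cut-off functions which vanish on the discs $D(a,\varepsilon)$ and equal one outside $D(a,2\varepsilon)$, for $a\in Z$, and test \eqref{eq:away} with the product. In the limit $\varepsilon\to0$ this gives
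$$
-\int Y\cdot\nabla\zeta\le\int\zeta\,(1-k\lambda^2)+2\pi I\sum_{a\in Z}\zeta(a)\,,
$$
which is \eqref{eq:local}.

\medskip
\noindent{\bf Step 4.} Finally, let $k=2$. Then $e^{\tau_0}=1/\sqrt3$, $I=1/2$ and $0\le\phi\le3/2$. Almost everywhere on $\{\sigma<\tau_0\}$ we have
$$
|\nabla\phi|=\Phi(\sigma)\,\lambda\cosh\sigma=\frac{3\sqrt3}4\big(1+e^{2\sigma}\big)\lambda\le\sqrt3\,\lambda\,,
$$
and $\nabla\phi=0$ almost everywhere else. Hence $|V|\le2\sqrt3\,ve^{-v}\le2$. By Lemma \ref{lem:radius}(iii),
$$
|\chi|\le\tfrac12(\tau_0-\sigma)_+\le v+\tfrac12\log32\le v+2\,.
$$
Since $|I-\phi|\le1$, we conclude that $|u|\le2(1+v)$.
\end{proof}

Two properties of $\ell$ were used in Step 1, and we verify them now.

\begin{lemma}\label{lem:calculus}
Let $k>1$. The function $\ell$ in \eqref{eq:functions} is increasing on $(-\infty,\tau_0]$, it satisfies $\ell(\tau_0)=(k^2+1)/2$, and
$$
\int_{-\infty}^{\tau_0}\frac{\ell(\tau_0)-\ell(\tau)}{\cosh^2\tau}\,d\tau=\frac{(k-1)^2}2\,.
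$$
\end{lemma}

\begin{proof}
We have $\cosh^2\tau_0=k^2/(k^2-1)$, so $Q(\tau_0)=1$ and $\ell(\tau_0)=(k^2+1)/2$. For $\tau<\tau_0$,
$$
(\log Q)'=2\Big(\frac1k+\tanh\tau\Big)<0\,.
$$
Thus $Q>1$ there, and $\ell'=-Q'\log Q+\Phi'>0$.

Using $\Phi'=2\Phi/k$ and $Q/\cosh^2\tau=\Phi'/k$, one checks that
$$
\frac{\ell}{\cosh^2\tau}=\frac{d}{d\tau}\Big[\frac1k\,\Phi\,(1-\log Q)+\Phi\Big(\frac1k+\tanh\tau\Big)\Big].
$$
The expression in brackets tends to zero as $\tau\to-\infty$ and equals $(k^2-1)/(2k)$ at $\tau_0$. Since $\int_{-\infty}^{\tau_0}\cosh^{-2}\tau\,d\tau=1-1/k$, the integral in the lemma equals
$$
\frac{k^2+1}2\cdot\frac{k-1}k-\frac{k^2-1}{2k}=\frac{(k-1)^2}2\,.\qedhere
$$
\end{proof}

\section{Elliptic functions}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The product $\|df\|_\infty^2\Area(\C/\Lambda)$ does not change under dilations of the plane, so we may assume that $\max\lambda=1$. It then equals $\Area(\C/\Lambda)/(4\pi)$.

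The function $u$ and the vector field $V$ in Theorem \ref{thm:local} are $\Lambda$-periodic. Hence \eqref{eq:local} holds on the torus, where we can test it with the constant function. Since $\int_{\C/\Lambda}\lambda^2=4\pi d$, we obtain
$$
\frac{\Area(\C/\Lambda)}{4\pi}\ge kd-\frac n4\,(k-1)^2\qquad\text{for every }k>1\,.
$$
The right side is largest for $k=1+2d/n$, where it equals $d+d^2/n$. The second inequality of the theorem follows from the Riemann--Hurwitz formula, which gives $n\le\sum_a(j_a-1)=2d$.
\end{proof}

\section{Uniqueness sets}

In this section we return to the normalization of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $f\ne g$ be Brody curves which agree on $E$. Write $f=f_1/f_0$ and $g=g_1/g_0$, where each pair consists of entire functions without common zeros, and put
$$
\|f\|^2=|f_0|^2+|f_1|^2\,,\qquad\|g\|^2=|g_0|^2+|g_1|^2\,.
$$
The entire function $W=f_0g_1-f_1g_0$ is not identically zero, vanishes on $E$, and satisfies $|W|\le\|f\|\,\|g\|$. Moreover, $\Delta\log\|f\|=2\pi|df|^2$, and likewise for $g$. By Jensen's formula and Theorem \ref{thm:density}, as $R\to\infty$,
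\begin{align*}
\int_1^R\#(E\cap D(0,t))\,\frac{dt}t
&\le\int_1^R\frac{dt}t\int_{D(0,t)}\big(|df|^2+|dg|^2\big)+O(1)\\
&\le\Big(\frac43+o(1)\Big)\frac{\pi R^2}2\,.
\end{align*}
This contradicts the assumption on $E$.

For the last assertion, let $f$ be the elliptic Brody curve of degree two with $\rho(f)=\rho_*$. Its period cell has area $2/\rho_*$. Let $T$ be a nontrivial rotation of the sphere whose two fixed points are not critical values of $f$. Then $f$ and $T\circ f$ are distinct Brody curves which agree at four points of each period cell, that is, on a set of density $2\rho_*$.
\end{proof}

\end{document}
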